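\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{On Poonen's problem for polynomials with at least three places at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rawson deduced from Vojta's conjecture that no polynomial maps $\Z^2$ onto $\N$. We prove this unconditionally, in every degree, for all polynomials whose general fibre has at least three places at infinity. Such a polynomial is also never a bijection $\N^2\to\N$ or $\Z^2\to\Z$. More precisely, its set of values is a union of arithmetic progressions together with a set having $O(N^{0.91})$ elements in $[-N,N]$.
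\end{abstract}

Is there a polynomial $F\in\Q[x,y]$ whose set of values on $\Z^2$ is $\N=\{0,1,2,\dots\}$? The question goes back to Lew \cite{lew} and was made popular by Poonen \cite{poonen}. Rawson \cite{rawson} showed that the answer is no if Vojta's conjecture holds. Unconditional work has gone one degree at a time, with degree 4 treated in \cite{xy} and degree 6 in \cite{xiao}. Two neighbouring problems are also open. Fueter and P\'olya \cite{fp} conjectured that Cantor's two quadratics are the only polynomial bijections $\N^2\to\N$, which Lew and Rosenberg \cite{lr} proved up to degree 4. It is also unknown whether there is a polynomial bijection $\Z^2\to\Z$. The common difficulty is that the region $|F|\le N$ can be unbounded, and its cusps might hold enough integer points to supply every value.

If $F=f\circ G$ for a one-variable polynomial $f$ of degree at least 2, then $F$ takes only $O(N^{1/2})$ values in $[-N,N]$. We set this case aside, so that the curve $F=c$ is geometrically irreducible for general $c$. Let $r$ be its number of places at infinity, and put
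\[
d=\deg F,\qquad \theta=1/\sqrt{2r}.
\]
The number $r$ is unchanged by polynomial changes of variable, and is at least the number of distinct linear factors of the leading form of $F$. When $r\ge3$ we have $\theta<0.41$. Implied constants may depend on $F$ and on an arbitrary $\eps>0$.

\begin{theorem}\label{main}
Let $F\in\Q[x,y]$ have $r\ge3$.
\begin{enumerate}
\item If $F$ is bounded below on $\Z^2$, or injective on $\Z^2$, then $F(\Z^2)$ has $O(N^{1/2+\theta+\eps})$ elements in $[-N,N]$.
\item If $F$ maps $\N^2$ injectively into $\N$, then $F(\N^2)$ has density zero.
\end{enumerate}
In particular, $F(\Z^2)\ne\N$, and $F$ is not a bijection $\Z^2\to\Z$ or $\N^2\to\N$.
\end{theorem}

This comes from a description of the values of $F$ which needs no assumption on signs or injectivity (see Section 3). A \emph{section} is a pair $\sigma\in\Q[t]^2$ with $F(\sigma(t))=t$. The set $A_\sigma=\{n\in\Z:\sigma(n)\in\Z^2\}$ is a finite union of residue classes, possibly empty, and consists of values of $F$.

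\begin{theorem}\label{values}
Let $F\in\Z[x,y]$ have $r\ge3$. All but $O(N^{1/2+\theta+\eps})$ elements of $F(\Z^2)\cap[-N,N]$ belong to $A_\sigma$ for some section $\sigma$. The set $F(\Z^2)$ has a natural density, which is positive if and only if some $A_\sigma$ is non-empty.
\end{theorem}

For binary forms, sharper counts are known from the work of Erd\H{o}s and Mahler \cite{em} and of Stewart and Xiao \cite{sx}. Those arguments use homogeneity. For general $F$, the following theorem (proved in Section 2) takes the place of Vojta's conjecture.

\begin{theorem}\label{cover}
Let $F\in\Z[x,y]$ have $r\ge3$.
\begin{enumerate}
\item There are a constant $A$ and a finite set $\Sigma\subset\Z$ such that, for $n\notin\Sigma$, all integer solutions of $F(x,y)=n$ satisfy $|x|,|y|\le(2+|n|)^A$.
\item The integer points with $|F(x,y)|\le N$ all lie on one plane curve, defined over $\Q$, of degree $O(N^{\theta+\eps})$.
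\end{enumerate}
\end{theorem}

The hypothesis $r\ge3$ cannot be dropped. The polynomial $x^2+y^2$ allows no power saving, $x^2-2y^2$ violates the first part of Theorem~\ref{cover}, and Cantor's polynomials have $r=1$. Our results therefore fall short of a complete answer to Poonen's question. We treat some polynomials with $r=2$ at the end of Section 3, including a test case proposed by Tao, but the other cases with $r\le2$ are left open. For $y^2-x^3$, which has $r=1$, the first part of Theorem~\ref{cover} would be a weak form of Hall's conjecture.

We locate each integer point on a tree at infinity, using the formalism of Favre and Jonsson \cite{fj}. If the places at infinity form several Galois orbits, the height bound comes from Runge's method. Otherwise it comes from the subspace theorem, applied as by Corvaja and Zannier \cite{cz}, with a volume estimate like that of McKinnon and Roth \cite{mr}. This step is ineffective. The curve is built by Salberger's global determinant method \cite{salberger}. What makes these tools succeed for every $F$ with $r\ge3$ is a pair of integrality statements, Propositions~\ref{split} and~\ref{trans}, each of which produces the number $2r$.

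\section{Geometry of the Divisor at Infinity}
In this section we study intersection numbers on a compactification of the plane. We only assume $r\ge2$.

Blow up closed points of $\mathbb{P}^2_\Q$ outside $\mathbb{A}^2$ to obtain a surface $S$ on which $F$ is a morphism to $\mathbb{P}^1$. Over $\Qbar\subset\mathbb{C}$, the complement of $\mathbb{A}^2$ is a normal crossings union of smooth rational curves $E_i$. Its dual graph $\T$ is a tree, which we root at the line at infinity $E_0$. The $E_i$ form a basis of the Picard group, on which the intersection form is unimodular. Let $Z_i$ be the dual basis, so that $Z_i\cdot Z_j\in\Z$.

By a divisor we mean a real combination $M$ of the $E_i$. The coefficient of $E_i$ in $M$ is $M\cdot Z_i$, and $M=\sum(M\cdot E_i)Z_i$. The total transform of the line at infinity is $Z_0=\sum b_iE_i$, where the $b_i$ are positive integers and $b_0=1$.

Give the edge $ij$ length $1/(b_ib_j)$, and let $\rho(v)$ be the distance from the root to a point $v\in\T$. We write $v\le v'$, and say that $v'$ is above $v$, if $v$ is on the path from the root to $v'$. The highest point below both $v$ and $v'$ is $v\wedge v'$. Put $z_i=Z_i/b_i$, and define $z_v$ by linear interpolation along edges.

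\begin{lemma}\label{tree}
For $v\in\T$ and any vertex $h$, we have $z_v\cdot z_h=1-\rho(v\wedge h)$.
\end{lemma}
\begin{proof}
This holds when $v$ is the root. Let $i<j$ be adjacent, and put $M=\sum_{h\ge j}b_hE_h$. Since $Z_0\cdot E_h=0$ for $h\ne0$, we have $M\cdot E_i=b_j$, $M\cdot E_j=-b_i$, and $M\cdot E_h=0$ for all other $h$. Thus $M=b_ib_j(z_i-z_j)$. So $(z_i-z_j)\cdot z_h$ is $1/(b_ib_j)$ if $h\ge j$, and is zero otherwise. Sum along the path to $v$.
\end{proof}

For non-zero $g\in\Qbar[x,y]$, put $[g]=-\sum\operatorname{ord}_{E_i}(g)E_i$ and $\deg_vg=[g]\cdot z_v$. The divisor $[g]$ is linearly equivalent to the closure of the divisor of $g$ on $\mathbb{A}^2$, so $[g]\cdot E_i\ge0$. Hence $\deg_vg$ is a non-negative combination of the functions $1-\rho(v\wedge i)$, with total weight $\deg g$. Along any upward path, it is therefore \emph{convex and non-increasing, with slope at least $-\deg g$}.

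Let $H^0(M)$ consist of $0$ and the polynomials with $[g]\le M$, and let $h^0(M)$ be its dimension. Its elements have degree at most $M\cdot Z_0$, and it is defined over $\Q$ if $M$ is Galois invariant. If $M\cdot Z_0\ge0$ and the coefficients of $M$ are $O(k)$, then Riemann-Roch for $\lfloor M\rfloor$ gives
\begin{equation}\label{rr}
h^0(M)\ge\tfrac12M^2-O(k).
\end{equation}
Here $H^2$ vanishes because $K_S\cdot Z_0=-3$. If $L$ is an effective nef $\Q$-divisor, then by \cite[Corollary 1.4.41]{laz},
\begin{equation}\label{nef}
h^0(kL)=\tfrac12k^2L^2+O(k).
\end{equation}

The Galois group acts on $\T$ and preserves $\rho$. Let $\bar z_h$ be the average of the conjugates of $z_h$, and put $\alpha(h)=\bar z_h^2=\bar z_h\cdot z_h$.

\begin{lemma}\label{average}
Let $h$ be a vertex.
\begin{enumerate}
\item We have $\bar z_h\cdot z_v\ge\alpha(h)$ for all $v\in\T$, with equality if $v\ge h$.
\item If $\alpha(h)>0$, then $\bar z_h$ is effective and nef.
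\item If $i<j$ are adjacent, then $0\le\alpha(i)-\alpha(j)\le\rho(j)-\rho(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a conjugate $h'$ of $h$ with $h'\wedge v$ as high as possible. Then $h''\wedge v\le h''\wedge h'$ for every conjugate $h''$, with equality if $v\ge h$. Lemma~\ref{tree} now gives the first claim. If $\alpha(h)>0$, it follows that $\bar z_h$ has positive coefficients. It also meets each $E_i$ non-negatively, so it is nef. Finally, for a Galois element $\gamma$, the difference $\rho(j\wedge\gamma j)-\rho(i\wedge\gamma i)$ is $\rho(j)-\rho(i)$ if $\gamma j=j$, and is zero otherwise.
\end{proof}

Let $\Phi$ be the polar divisor of $F$, and put $\phi(v)=\Phi\cdot z_v\ge0$. As a fibre, $\Phi$ is nef and $\Phi^2=0$. Also $\phi(v)=\deg_v(F-c)$ for general $c$. A vertex $w$ is \emph{dicritical} if $F$ is non-constant on $E_w$. In that case $\phi(w)=0$, and $e_w=\Phi\cdot E_w$ is the degree of $F$ on $E_w$. Summing over the dicritical vertices, we have
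\[
\Phi=\sum e_wZ_w,\qquad r=\sum e_w.
\]
We call $F$ \emph{transitive} if these vertices form one Galois orbit, and \emph{split} otherwise. Further blow-ups create no new dicritical vertices.

\begin{propn}\label{split}
Suppose $F$ is split. Then every vertex $h$ satisfies $2r\,\alpha(h)\le\phi(h)^2$. If $\phi(h)=0$, then $\alpha(h)<0$.
\end{propn}
\begin{proof}
If $\phi(h)=0$ and $\alpha(h)\ge0$, then $\bar z_h$ is proportional to $\Phi$ by the Hodge index theorem. The dicritical vertices are then the conjugates of $h$, contrary to assumption. This proves the second claim.

Let $i<j$ be adjacent. Let $W_1$ be the set of dicritical vertices above some conjugate of $j$, and $W_2$ the set of the others. Write $\Phi=\Phi_1+\Phi_2$ accordingly, and put $c=\Phi_1\cdot Z_0$. Let $h$ be either $i$ or $j$, and for $w\in W_1$ let $h_w$ be the conjugate of $h$ below $w$. If $u$ is a conjugate of $h$ or an element of $W_2$, then $w\wedge u=h_w\wedge u$. By symmetry, $\sum_{w\in W_1}e_wb_wz_{h_w}=c\bar z_h$. Hence, for $w\in W_1$ and $w'\in W_2$,
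\begin{equation}\label{edge}
\Phi_1\cdot\bar z_h=c\,\alpha(h),\qquad
\Phi_1\cdot Z_{w'}=c\,\bar z_h\cdot Z_{w'},\qquad
Z_w\cdot\Phi_2=b_w\,\bar z_h\cdot\Phi_2 .
\end{equation}

Call the edge \emph{mixed} if $W_1$ and $W_2$ are both non-empty. We first prove the inequality at both ends $h$ of a mixed edge, where we may assume $\alpha(h)>0$. By Lemma~\ref{average} and (\ref{edge}), the integers $\Phi_1\cdot Z_{w'}$ and $Z_w\cdot\Phi_2$ are all positive. So $\Phi_1\cdot\Phi_2$ is at least $\sum_{W_1}e_w$ and at least $\sum_{W_2}e_w$, and thus at least $r/2$. Therefore
\[
\phi(h)^2=(c\,\alpha(h)+\bar z_h\cdot\Phi_2)^2\ge4\alpha(h)\,c\,(\bar z_h\cdot\Phi_2)=4\alpha(h)\,(\Phi_1\cdot\Phi_2)\ge2r\,\alpha(h).
\]

Call a vertex $h$ \emph{central} if every dicritical vertex is above a conjugate of $h$. Then $\phi(h)=d\,\alpha(h)$, which is clear for the root and follows from (\ref{edge}) otherwise. By the second claim $\phi(h)>0$, so we must show $\alpha(h)\ge2r/d^2$. As $h$ is not dicritical, it has a neighbour $j>h$ lying below a dicritical vertex. Either the edge $hj$ is mixed, or $j$ is central. Since $\alpha(h)\ge\alpha(j)$, induction from the top of the tree deals with all central vertices.

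If $h$ is not central, let $i<h$ be its neighbour. Either the edge $ih$ is mixed, or no dicritical vertex is above $h$. In the latter case $\phi(h)=\phi(i)$ and $\alpha(h)\le\alpha(i)$, so induction from the root finishes the proof.
\end{proof}

\begin{lemma}\label{degone}
If $F$ is transitive, then every $e_w$ is $1$.
\end{lemma}
This is a known fact, see \cite{kaliman}, and we include a short proof.
\begin{proof}
The $e_w$ have a common value $e$, so every coefficient of $\Phi=e\sum Z_w$ is divisible by $e$. The fibres of $S\to\mathbb{P}^1$ are connected, so the support of $\Phi$ is a tree of rational curves. It has a simply connected neighbourhood in $S(\mathbb{C})$ on which $1/F$ is holomorphic and locally an $e$th power, hence an $e$th power. The root is constant on the compact connected fibres near $\Phi$. This gives a continuous $e$th root of $1/t$ on a punctured neighbourhood of $\infty$, so $e=1$.
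\end{proof}

For the rest of the section, suppose $F$ is transitive. There are $r$ dicritical vertices, with a common value $b=d/r$ of $b_w$. Let $a(w)$ be the highest of the vertices $w\wedge w'$, for $w'\ne w$ dicritical. The $a(w)$ form a Galois orbit, and each of them occurs for the same number $\kappa\ge2$ of vertices $w$. Define
\[
T_w=b(z_{a(w)}-z_w),\qquad \tau_w(v)=T_w\cdot z_v,\qquad H=\Phi+\sum_wT_w=d\,\bar z_{a(w)},
\]
and put $\ell=b^2(\rho(w)-\rho(a(w)))>0$.

\begin{propn}\label{trans}
The divisors $T_w$ are effective, and for each $v$ at most one $\tau_w(v)$ is non-zero. The divisor $H$ is effective and nef, and
\[
T_w^2=-\ell,\qquad T_w\cdot\Phi=\ell,\qquad T_w\cdot H=0,\qquad H^2=H\cdot\Phi=r\ell\ge2r .
\]
\end{propn}
\begin{proof}
Write $a=a(w)$. By Lemma~\ref{tree}, $\tau_w(v)=b(\rho(v\wedge w)-\rho(v\wedge a))$. This is non-negative, and is positive only if $v\wedge w>a$. If it were positive for both $w$ and $w'\ne w$, then $w\wedge w'$ would be strictly above $a$, which is impossible. We have $\tau_w(w)=\ell/b$, while $\tau_w$ vanishes at the other dicritical vertices and at the conjugates of $a$. Together with $\Phi^2=0$, this gives the intersection numbers. In particular $\alpha(a)>0$, so $H$ is nef by Lemma~\ref{average}.

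It remains to show $\ell\ge2$. Since $\phi(w)=0$,
\begin{equation}\label{ell}
\ell=T_w\cdot\Phi=b\,z_a\cdot\Phi=\sum_{w'}b^2\,z_a\cdot z_{w'} .
\end{equation}
The term for $w'$ equals $Z_{w''}\cdot Z_{w'}$, where $w''\ne w'$ is any dicritical vertex above $a$, so it is an integer. It depends only on $a(w')$. Hence $\ell$ is a positive multiple of $\kappa$.
\end{proof}

\begin{lemma}\label{basis}
Fix a dicritical vertex $w$ and an integer $k\ge1$. There is a basis $(g_s)$ of $H^0(kH)$, with integers $0\le\mu_s\le k$ and $0\le\nu_s\le rk$, such that
\begin{equation}\label{twofilt}
\deg_vg_s\le\mu_s\phi(v)+(k-\nu_s)\tau_w(v)
\end{equation}
whenever $\tau_{w'}(v)=0$ for all $w'\ne w$. The mean of the $\mu_s$ is $\frac23k+O(1)$, and the mean of the $\nu_s$ is at least $\frac23k\sqrt r-O(1)$.
\end{lemma}
\begin{proof}
Any two filtrations of a finite-dimensional vector space have a common adapted basis. Choose one for the subspaces $H^0(\mu H)$, $0\le\mu\le k$, and $H^0(kH-\nu T_w)$, $\nu\ge0$. Let $\mu_s$ be the least $\mu$, and $\nu_s$ the greatest $\nu$, for which these contain $g_s$. Intersecting with the nef divisor $\Phi$ shows $\nu_s\le rk$. Put $R=h^0(kH)=\frac12r\ell k^2+O(k)$. By (\ref{nef}) and (\ref{rr}),
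\begin{align*}
\sum_s\mu_s&=\sum_{0\le\mu<k}(R-h^0(\mu H))=\tfrac23kR+O(k^2),\\
\sum_s\nu_s&\ge\sum_{1\le\nu\le k\sqrt r}\left(\tfrac12\ell(rk^2-\nu^2)-O(k)\right)=\tfrac23k\sqrt r\,R-O(k^2).
\end{align*}

If $\tau_w(v)=0$, then $H\cdot z_v=\phi(v)$, and (\ref{twofilt}) follows from $[g_s]\le\mu_sH$. At $v=w$ it follows from $[g_s]\le kH-\nu_sT_w$. On the path from $a(w)$ to $w$, the left side of (\ref{twofilt}) is convex and the right side is affine, so it holds there too. Finally, if $\tau_w(v)>0$, then $v\wedge w$ lies on this path. Moving up from $v\wedge w$ to $v$ leaves the right side unchanged, and does not increase the left side.
\end{proof}

\section{Integral Points Lie on a Curve of Small Degree}
In this section we prove Theorem~\ref{cover}. We first relate points of the plane to points of $\T$. Write $\|P\|=\max(1,|x|,|y|)$ for $P=(x,y)$.

\begin{lemma}\label{local}
To each $P\in\mathbb{C}^2$ one can attach $\lambda\ge0$ and $v\in\T$ so that
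\[
\log\|P\|=\lambda+O(1),\qquad \log^+|F(P)|=\lambda\phi(v)+O(1),
\]
and $\log|g(P)|\le\lambda\deg_vg+O_g(1)$ for every non-zero polynomial $g$.
\end{lemma}
\begin{proof}
Cover $S(\mathbb{C})$ by finitely many unit bidiscs, each relatively compact in a chart where the boundary is the union of at most two coordinate axes $E_i=\{\xi_i=0\}$. Choose a bidisc containing $P$, and define $\lambda,v$ by $\lambda z_v=\sum_i\log|1/\xi_i(P)|\,Z_i$. If $m_i$ is the coefficient of $E_i$ in $[g]$, then $g\prod\xi_i^{m_i}$ is bounded on the bidisc, which gives the last claim. The other two follow in the same way, because $1,x,y$ generate $\mathcal{O}(Z_0)$ and $1,F$ generate $\mathcal{O}(\Phi)$.
\end{proof}

For a space $U$ of polynomials, let $U^m$ be the span of the products of $m$ of its elements. The next lemma is an elementary case of the argument with leading exponents in \cite{lm}.

\begin{lemma}\label{powers}
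If $U$ consists of polynomials of degree at most $k$, and $m\ge3$, then $\dim U^m\ge(m-1)(m-2)(\dim U-2k-1)$.
\end{lemma}
\begin{proof}
The lexicographic leading exponents of $U$ form a set of $\dim U$ lattice points in $[0,k]^2$. If they are collinear, there is nothing to prove. Otherwise, at most $4k$ of them are on the boundary of their convex hull. By Euler's formula, a triangulation of the hull with these points as vertices has at least $2\dim U-4k-2$ triangles. For each triangle, there are $\binom{m-1}{2}$ sums of $m$ of its vertices which use all three. These sums are all distinct, and are leading exponents of elements of $U^m$.
\end{proof}

\begin{propn}\label{det}
Let $L$ be a Galois invariant, effective, nef $\Q$-divisor with $L^2>0$. Let $B,\eta,\eps>0$, and let $k$ be large in terms of these data. Fix a basis $g_1,\dots,g_R$ of $H^0(kL)$, and numbers $a_s\in[-Bk,Bk]$ whose mean is at most $\frac23\eta k\sqrt{L^2}$. Then, for large $N$, the points $P\in\Z^2$ with $|g_s(P)|\le N^{a_s}$ for all $s$ lie on a curve over $\Q$ of degree $O(kN^{\eta+\eps})$.
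\end{propn}
\begin{proof}
We write $O_*$ when the constant may depend on $k$ and the $g_s$. After scaling, we may assume that the coefficients of the $g_s$ are algebraic integers, and that $|g_s(P)|=O_*(N^{a_s})$. Order the basis so that $a_1\le\dots\le a_R$, and let $U_s$ be the span of $g_1,\dots,g_s$. Put $m=\lceil N^{\eta+\eps}\rceil$, $W=U_R^m\subset H^0(mkL)$ and $R'=\dim W$. For large $N$, Lemma~\ref{powers} and (\ref{nef}) give
\[
\dim U_s^m\ge m^2(s-O(k)),\qquad R'=m^2(R+O(k)).
\]
Extend bases of $U_1^m\subset U_2^m\subset\cdots$ in turn, to obtain a basis $G_1,\dots,G_{R'}$ of $W$ made of monomials of degree $m$ in the $g_s$. If $g_s$ has weight $a_s$, then by partial summation the total weight of this basis is at most
\[
m\Big(a_RR'-\sum_{s<R}(a_{s+1}-a_s)\dim U_s^m\Big)\le m^3\Big(\sum_sa_s+O(k^2)\Big).
\]

The space $W$ is defined over $\Q$. Let $f_1,\dots,f_{R'}$ be a $\Z$-basis of $W\cap\Z[x,y]$, and let $\gamma$ be the determinant of the matrix expressing the $G_i$ in terms of the $f_i$. This lattice is saturated in $\Z[x,y]$, so $\gamma$ is a non-zero algebraic integer. Each maximal minor of the coefficient matrix of the $G_i$ is $\gamma$ times a rational integer, and has all its conjugates bounded by $\exp(O_*(m^3))$. Using a non-zero minor, we get the same bound for the conjugates of $\gamma$. As $\gamma$ lies in a fixed number field, $\log|\gamma|\ge-O_*(m^3)$.

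Take any $R'$ of our points $P_j$, and suppose that the integer $\Delta=\det(f_i(P_j))=\gamma^{-1}\det(G_i(P_j))$ is non-zero. Put $V=\frac13(km)^3(L^2)^{3/2}$. The estimates above give
\begin{equation}\label{upper}
\log|\Delta|\le V(\eta+O(1/k))\log N+O_*(m^3).
\end{equation}

Let $p$ be a prime, and suppose that $R_c$ of the $P_j$ lie in the class $c$ modulo $p$. Expand the corresponding columns in Taylor series about a representative of $c$. In a non-zero term of the determinant, columns from one class use distinct monomials. The $i$th monomial in order of degree has degree at least $\sqrt{2i}-2$. There are $p^2$ classes, so by convexity
\[
\operatorname{ord}_p\Delta\ge\sum_c\Big(\tfrac13(2R_c)^{3/2}-2R_c\Big)\ge\frac{(2R')^{3/2}}{3p}-2R' .
\]
Summing over $p\le m$ with weight $\log p$ gives
\[
\log|\Delta|\ge V(1+O(1/k))\log m-O_*(m^3).
\]
For $k$ large, and then $N$ large, this contradicts (\ref{upper}). So all such determinants vanish, and some non-zero rational combination of the $f_i$ vanishes at all of our points. Its degree is $O(km)$.
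\end{proof}

We will use Schmidt's subspace theorem \cite{schmidt} in the following form. If $L_1,\dots,L_R$ are independent linear forms in $R$ variables with complex algebraic coefficients, and $\delta>0$, then the non-zero $\mathbf{x}\in\Z^R$ with $\prod|L_s(\mathbf{x})|<\|\mathbf{x}\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^R$.

\begin{proof}[Proof of Theorem~\ref{cover}]
In each case we first find a fixed curve $C$ over $\Q$ such that
\begin{equation}\label{height}
\lambda=O(\log(2+|F(P)|))\qquad\text{for all }P\in\Z^2\setminus C,
\end{equation}
and then cover the points outside $C$ with $|F(P)|\le N$.

\paragraph{Case 1: $F$ is split.} Let $h$ be a vertex with $\phi(h)=0$, so that $\alpha(h)<0$ by Proposition~\ref{split}. For $L=\bar z_h+cZ_0$, we have $L^2=\alpha(h)+2c+c^2$ and $L\cdot z_h=\alpha(h)+c$. We can therefore choose a rational $c>0$ with $L^2>0>L\cdot z_h$. By (\ref{rr}), applied to a large multiple of $L$, there is a non-zero $g_h\in\Z[x,y]$ with $\deg_hg_h<0$.

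Every zero of $\phi$ lies above such a vertex. By monotonicity and compactness, there is $c'>0$ such that each $v\in\T$ has either $\phi(v)\ge c'$, or $\deg_vg_h\le-c'$ for some $h$. For an integer point $P$ with $\lambda$ large, the second alternative forces $g_h(P)=0$ by Lemma~\ref{local}. This proves (\ref{height}), with $C$ defined by $\prod g_h=0$.

Now let $\delta>0$ be small. Blowing up $E_i\cap E_j$ inserts a vertex with coefficient $b_i+b_j$ in $Z_0$. After repeatedly blowing up all such points, we may assume that every edge has length at most $\delta$. Given $P$, let $h$ be the highest vertex below $v$ with $\alpha(h)>0$. If $\rho(v)-\rho(h)\le\delta$, then Proposition~\ref{split} gives $\sqrt{\alpha(h)}\le\theta\phi(h)\le\theta(\phi(v)+d\delta)$. Otherwise, the next vertex towards $v$ has $\alpha\le0$, so $\alpha(h)\le\delta$ by Lemma~\ref{average}. If $\delta$ is small enough and $N$ is large, then (\ref{height}) gives, in either event,
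\[
\lambda\sqrt{\alpha(h)}\le(\theta+\eps)\log N .
\]

Consider the points with a given $h$, and put $L=\bar z_h$. By Lemma~\ref{average}, $L$ is effective and nef, and $L\cdot z_v=L^2=\alpha(h)$. Choose a basis of $H^0(kL)$ adapted to the subspaces $H^0(\mu L)$. As in Lemma~\ref{basis}, we have $g_s\in H^0(\mu_sL)$, where the $\mu_s$ have mean $\frac23k+O(1)$. For large $N$, Lemma~\ref{local} gives $|g_s(P)|\le N^{a_s}$ with $a_s=\mu_s(\theta+\eps)\sqrt{L^2}+1$. Proposition~\ref{det} applies with $\eta=\theta+2\eps$.

\paragraph{Case 2: $F$ is transitive.} By Proposition~\ref{trans}, we may fix $w$ and consider only those $P$ with $\tau_{w'}(v)=0$ for $w'\ne w$. Put $X=\lambda\phi(v)$ and $Y=\lambda\tau_w(v)$. Then $X+Y=\lambda\,H\cdot z_v\ge d\,\alpha(a(w))\lambda$ by Lemma~\ref{average}, so $\lambda=O(X+Y)$. For the basis of Lemma~\ref{basis},
\begin{equation}\label{size}
\log|g_s(P)|\le\mu_sX+(k-\nu_s)Y+O_{g_s}(1).
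\end{equation}
Since $r\ge3$ and $\frac23\sqrt3>\frac98$, the mean of the $k-\nu_s$ is at most $-k/8$ for large $k$.

Fix such a $k$. Write the $g_s$ as linear forms in a basis $\mathbf{f}=(f_1,\dots,f_R)$ of $H^0(kH)$ with integer coefficients. The integer vector $\mathbf{f}(P)$ is non-zero because $1\in H^0(kH)$, and $\log\|\mathbf{f}(P)\|\le k(X+Y)+O(1)$. If $Y\ge16X$, then (\ref{size}) gives
\[
\sum_s\log|g_s(P)|\le kR(X-Y/8)+O(1)\le-\tfrac1{17}kR(X+Y)+O(1).
\]
By the subspace theorem, these points lie on a fixed curve. The others have $\lambda=O(X)$, which proves (\ref{height}).

The remaining points have $X\le\log N+O(1)$ and $Y\le17\log N$. Divide them into boundedly many classes, according to an interval $[t,t+\delta]$ containing $Y/\log N$, where $0\le t\le17$ and $0<\delta<1$. Now let $k$ be as large as needed. Within one class, (\ref{size}) gives $|g_s(P)|\le N^{a_s}$ for large $N$, where
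\[
a_s=\mu_s+(k-\nu_s)t+rk\delta+1 .
\]
These numbers are at most $20rk$ in absolute value, and their mean is at most $\frac23k+rk\delta+O(1)$. By Proposition~\ref{trans}, $\theta\sqrt{H^2}\ge1$. For small $\delta$, Proposition~\ref{det} therefore applies with $L=H$ and $\eta=\theta+\eps$.

\medskip
In both cases, the union of $C$ with boundedly many curves from Proposition~\ref{det} proves the second part of the theorem. For the first part, it remains to consider the components of $C$ with infinitely many integer points. Those on which $F$ is constant give the set $\Sigma$. By Runge's theorem \cite[Section 9.6]{bg}, the places at infinity of an irreducible curve with infinitely many integer points are all conjugate. On the other components, $F$ therefore has a pole at every place at infinity, so $\|P\|$ is bounded by a power of $2+|F(P)|$.
\end{proof}

\section{Arithmetic of the Components}
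In this section we deduce Theorems~\ref{main} and~\ref{values}, using only Theorem~\ref{cover} and $\theta<1/2$. After scaling by a positive integer, we may take $F\in\Z[x,y]$. Let $C_N$ be a curve over $\Q$ of least degree through the integer points with $|F|\le N$. Enlarge $A$ so that $\|P\|\le N^A$ for these points whenever $F(P)\notin\Sigma$. We identify a section with its image, which is a curve of the same degree.

We need two counting results. The first is due to Binyamini, Cluckers and Novikov \cite{bcn}. The second is the case of two variables in a theorem of Heath-Brown \cite[Theorem 15]{hb}, combined with B\'ezout's theorem.

\begin{theorem}\label{bcn}
There is an absolute constant $c$ such that an irreducible plane curve over $\Q$ of degree $e$ has at most $ce^2B^{2/e}(\log B)^c$ rational points of height at most $B$, for all $B\ge3$.
\end{theorem}

\begin{theorem}\label{hb}
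Let $G\in\Z[t,u]$ be absolutely irreducible of degree $e$, with coefficients at most $\|G\|$ in absolute value. Let $B_1,B_2\ge2$, and let $T$ be the largest value of $B_1^iB_2^j$ over the monomials $t^iu^j$ of $G$. The number of integer zeros of $G$ with $|t|\le B_1$ and $|u|\le B_2$ is
\[
O_{e,\eps}\left(T^\eps\exp\left(\frac{\log B_1\log B_2}{\log T}\right)\log(2\|G\|)\right).
\]
\end{theorem}

\begin{propn}\label{components}
For each $\eps>0$ there is a $D$ with the following property. For all but $O(N^{1/2+\theta+\eps})$ integers $|n|\le N$, every integer solution of $F=n$ lies on a section of degree at most $D$ contained in $C_N$.
\end{propn}
\begin{proof}
We may ignore $n\in\Sigma$. Take $D>4A/\eps$. By Theorem~\ref{bcn}, the components of $C_N$ of degree greater than $D$ contribute $O(N^{2\theta+\eps})$ points in total. There are $O(N^{\theta+\eps/2})$ other components. So it suffices to show that each such component $\Gamma$ which is not a section contributes $O(N^{1/2+\eps/2})$ values.

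This is clear if $F$ is constant on $\Gamma$, or if $\Gamma$ is geometrically reducible. Otherwise, as $\Gamma$ is not a section, one of the coordinates, say $x$, is not a polynomial in $F$ on $\Gamma$. Let $G\in\Z[t,u]$ be a primitive equation for the image of $\Gamma$ under $(F,x)$. It is absolutely irreducible of bounded degree. We may assume that it has more than $(\deg G)^2$ integer zeros with $|t|\le N$ and $|u|\le N^A$. These determine $G$ up to a scalar, by B\'ezout's theorem, so $\|G\|\le N^{O(1)}$ by Cramer's rule.

If $\deg_uG\ge2$, then Theorem~\ref{hb} applies with $T\ge N^{2A}$, and gives the bound. Otherwise $G=G_1(t)u+G_0(t)$, with $G_0,G_1$ coprime and $G_1$ non-constant. At an integer zero, $G_1(t)$ divides a fixed non-zero integer of size $N^{O(1)}$, namely the resultant. By the divisor bound, this leaves $O(N^{\eps/2})$ values of $t$.
\end{proof}

There can be infinitely many sections, as the example $(x^2+1)y+x$ shows. We next prove that finitely many of them account for almost all of the values. When $A_\sigma$ is non-empty, let $q(\sigma)$ be the least modulus of a residue class contained in it.

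\begin{lemma}\label{tail}
Fix $D$, and put $\gamma=(1-2\theta)/3$. For each $Q$, only finitely many sections of degree at most $D$ have $q(\sigma)\le Q$. The other sections of degree at most $D$ contained in $C_N$ carry $O(NQ^{-\gamma}+N^{1/2})$ integer points with $|F|\le N$.
\end{lemma}
\begin{proof}
A section with $q(\sigma)\le Q$ has at least $Q$ points on $C_{Q^2}$, which has degree $O(Q^{2\theta+\gamma})=o(Q)$. For large $Q$, it is a component by B\'ezout's theorem. So the number of these sections is $O(Q^{2\theta+\gamma})$.

Now fix $\sigma$, and write $q=q(\sigma)$. For a non-constant polynomial $f$ of degree at most $D$, the set $|f|_p\le1$ in $\mathbb{C}_p$ is a union of at most $D$ closed discs, centred at the roots. Two discs are disjoint or nested. Hence $\{t\in\Z_p:\sigma(t)\in\Z_p^2\}$ is a union of at most $2D$ residue classes, and it is all of $\Z_p$ when $p\nmid q$. So $A_\sigma$ is a union of at most $(2D)^{\omega(q)}=O(q^\eps)$ residue classes, each of modulus at least $q$.

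If $A_\sigma$ has more than $D$ elements in $[-N,N]$, then Lagrange interpolation gives the coefficients of $\sigma$ a common denominator of size $N^{O(1)}$, so $q\le N^{O(1)}$. In all cases,
\[
\#(A_\sigma\cap[-N,N])=O(Nq^{\gamma-1}+N^\eps).
\]
Sum the first term over dyadic ranges of $q>Q$, using the first paragraph. Sum the second over the $O(N^{\theta+\eps})$ components of $C_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
The first claim follows from Proposition~\ref{components}. Take $D$ from that proposition, for some $\eps<1/2-\theta$. The sets $A_\sigma$ with $\deg\sigma\le D$ and $q(\sigma)\le Q$ form a periodic subset of $F(\Z^2)$. By Lemma~\ref{tail}, the rest of $F(\Z^2)$ has upper density $O(Q^{-\gamma})$. Letting $Q\to\infty$ shows that the density exists. It is positive if some $A_\sigma$ is non-empty, and is zero otherwise by the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
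Suppose $n_0\in A_\sigma$, and let $q$ be a common denominator for the coefficients of $\sigma$. Then $F$ takes every value $n\equiv n_0\pmod q$ at an integer point of $\sigma$, so it is not bounded below. Moreover, any integer point $P\equiv\sigma(n_0)\pmod q$ outside $\sigma$ has the same value as the integer point $\sigma(F(P))$, so $F$ is not injective on $\Z^2$. The first part now follows from Theorem~\ref{values}.

Suppose $F$ maps $\N^2$ injectively into $\N$. If $\sigma$ had infinitely many points in $\N^2$, then both of its coordinates would be non-negative for large $t$. By injectivity, the point $P$ above could be chosen in $\N^2$ with $F(P)$ arbitrarily large. Then $\sigma(F(P))\in\N^2$, a contradiction. So each section has finitely many points in $\N^2$. By Proposition~\ref{components} and Lemma~\ref{tail}, $F(\N^2)$ has upper density $O(Q^{-\gamma})$ for every $Q$.
\end{proof}

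Finally, we record what the method gives when $r=2$. By Lemma~\ref{degone}, there are then two dicritical vertices, $w$ and $w'$.

\begin{propn}\label{two}
Suppose $r=2$ and $Z_w\cdot Z_{w'}\ge2$. If $E_w$ and $E_{w'}$ are both defined over $\Q$, or are exchanged by complex conjugation, then the conclusions of Theorems~\ref{main}, \ref{values} and~\ref{cover} hold with $\theta=1/\sqrt8$.
\end{propn}
\begin{proof}
In the first case, every mixed edge has $\Phi_1\cdot\Phi_2\ge2$. So Proposition~\ref{split} holds with $8$ in place of $2r$, and the rest of the proof is unchanged.

In the second case, (\ref{ell}) gives $\ell=2Z_w\cdot Z_{w'}$, so $H^2\ge8$. The supports of $T_w$ and $T_{w'}$ are disjoint by Proposition~\ref{trans}, and are complex conjugate, so they have no real points. Hence $Y=O(1)$ in Case 2 of the proof of Theorem~\ref{cover}. This gives (\ref{height}) directly, and only the class $t=0$ is needed.
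\end{proof}

As an example, take $F=u^4-y+c$ with $u=x^2-y^3-y$, which Tao \cite{poonen} singled out as hard to analyse. The fibre $F=c+m$ is the curve
\[
x^2=(u^4-m)^3+u^4-m+u,
\]
which has two places at infinity, where $x\sim\pm u^6$. So $b_w=b_{w'}=6$. The polynomial $g=x-u^2y$ has degree 7, and has poles of orders 2 and 6 at these places. Thus $w$ and $w'$ are not conjugate, and we may label them so that $\deg_wg=1/3$ and $\deg_{w'}g=1$. Then $\deg_{w\wedge w'}g\ge1$, and the bound on slopes gives $\rho(w)-\rho(w\wedge w')\ge2/21$. Since $Z_w\cdot\Phi=0$,
\[
2Z_w\cdot Z_{w'}=Z_w\cdot(Z_{w'}-Z_w)=36(\rho(w)-\rho(w\wedge w'))>2 .
\]
Proposition~\ref{two} applies, and so $F(\Z^2)\ne\N$ for every $c$.

\end{document}
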